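# Size-dependent barriers and super-Arrhenius lifetimes of frozen domains in ordered systems of magnetic dipoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the frozen columnar antiferromagnetic domains seen in simulations of simple cubic arrays of ultrafine magnetic particles with parallel easy axes. Keeping continuous moments and the full dipolar interaction, we prove that the weak coupling between diagonal chains pins the corners of the domain walls. The barrier that protects square domains of side $\ell$ lies between two constant multiples of $\ell$, for every system size $L$. There are at least $2^{\lfloor L/2\ell\rfloor^2}$ patterns of this scale. At low temperature their escape rate per particle is at most $e^{-\alpha\ell/T}$, uniformly in $L$, for $\ell$ up to order $1/(T\ln^4T)$. This gives lifetimes of at least $\exp[\alpha/(T^2\ln^4T)]$ without any disorder. For Ising dipoles the bound becomes doubly exponential in $1/T$.

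---

Assemblies of single-domain magnetic particles relax slowly and remember their history, and it has long been debated how much of this behavior requires disorder. Russ and Bunde [1] simulated perfectly ordered arrays of up to $12^3$ particles. They saw the moments join into chains, and the chains freeze into domains of columnar antiferromagnetic (CAF) order. They attributed the freezing to a chain-flip time that grows with the system size. Later simulations found aging in the same geometry [2]. For Ising dipoles, in contrast, Kumari, Puri and Banerjee [3] measured ordinary $t^{1/2}$ domain growth and concluded that there are no barriers that depend on the domain size. Shore, Holzer and Sethna [4] had predicted such barriers, from physical arguments and simulations, for a short-range Ising model with competing bonds. The rigorous work on cubic dipolar lattices known to us concerns equilibrium order [5,6], while super-Arrhenius relaxation without disorder has been proved for short-range plaquette models [7].

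In this paper we prove that the dipolar interaction by itself produces the mechanism of Ref. [4]. We construct exponentially many frozen states, determine the order of their barriers, and bound their lifetimes at positive temperature. We find that the barriers are set by the size of the domains rather than by the size of the sample.

We use the model of Ref. [1]. There are $N=L^3$ unit vectors $m_i$ on a periodic simple cubic lattice, with $L$ even. Let $V$ be the particle volume, $M_s$ the saturation magnetization, $K$ the anisotropy constant, $c$ the concentration, and $c_0=2K/M_s^2$. In units of the dipolar energy $g=M_s^2Vc$,

$$
H(m)=\tfrac12\langle m,Dm\rangle-\kappa\sum_i (m_i^z)^2,\qquad \kappa=\frac{c_0}{2c},\qquad \beta=\frac{g}{k_BT}.\tag{1}
$$

Here $D$ is the Ewald interaction with conducting boundary conditions:

$$
D(k)=\sum_{r\ne0}e^{-ik\cdot r}\,\frac{1-3\hat r\hat r}{|r|^3}\quad(k\neq0),\qquad D(0)=-\frac{4\pi}{3}.
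$$

We recall that $D(k)-\frac{4\pi}3(3\hat k\hat k-1)\to0$ as $k\to0$ [8]. By *Ising dipoles* we mean the same model with $m_i=\pm\hat z$. In one update, a random particle receives a trial direction from any symmetric rule, and the Metropolis criterion is applied. One Monte Carlo step consists of $N$ updates.

A *chain state* is a configuration $S_i=\sigma(x,y)\hat z$ with $\sigma=\pm1$. Its CAF domains are the regions where $\tau=(-1)^{x+y}\sigma$ is constant. We write

$$
\square_{ab}\tau=\tau(x+a,y+b)-\tau(x+a,y)-\tau(x,y+b)+\tau(x,y),\qquad q=\tfrac12\square_{11}\tau .
$$

Thus $q=\pm1$ at a corner of a domain wall, $q=\pm2$ where two walls cross, and $q=0$ otherwise. Distances $d$ between sites or plaquettes are taken in the maximum norm on the torus.

For an integer $4\le\ell\le L/2$, we call a chain state *$\ell$-regular* if (i) the sign changes of $\tau$ along any row or column are at least $\ell$ apart, and (ii) $|q|\le1$ and the corners are at least $\ell$ apart. For example, place $\lfloor L/2\ell\rfloor^2$ squares of side $\ell$ on a grid of spacing $2\ell$. Set $\tau=-1$ on any selection of them and $\tau=1$ elsewhere. This gives $2^{\lfloor L/2\ell\rfloor^2}$ regular *island states*.

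To describe thermal fluctuations around $S$, put $u=m-S$ and $f_i=(1-m_i\cdot S_i)/2$. A moment *deviates* if $f_i>\xi$, where $\xi\in(0,\frac12)$ depends only on $\kappa$ and is fixed below. Let $F$ be the set of deviating sites. A *cluster* is a component of $F$ within one $xy$-layer, connected through nearest or diagonal neighbors. The *valley* $\Omega_w(S)$ consists of all configurations whose clusters have at most $w$ sites. It allows a positive density of reversed moments.

The relevant threshold for the anisotropy is

$$
\kappa_*=\sum_{x+y\ \rm odd}J(x,y)\approx0.582,\qquad J(r)=16\pi^2\sum_{n\ge1}n^2K_0(2\pi n|r|),\tag{2}
$$

where $K_0$ is the modified Bessel function. The condition $\kappa>\kappa_*$ means that $c/c_0$ is below about $0.86$. It includes the three values $0.2$, $0.4$ and $0.64$ of Ref. [1]. Throughout, $\alpha,\alpha_1,\alpha_2$ and $C$ are positive constants that depend only on $\kappa$. The values of $\alpha$ and $C$ may change from line to line.

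**Theorem 1.** *For $\kappa>\kappa_*$, all $2^{L^2}$ chain states are strict local minima of $H$. For $\kappa<\kappa_*$, the uniformly magnetized chain state is not a local minimum.*

In the next two theorems, either $\kappa>\kappa_*$ or the dipoles are of Ising type. The barrier $B(S)$ is the infimum of $\max H-H(S)$ over sequences of single-moment changes that lead from $S$ to a lower energy.

**Theorem 2.** *For every $L$, each $\ell$-regular state has $B(S)\ge\alpha\ell$. Each island state with at least one island has $B(S)\le C\ell$.*

**Theorem 3.** *There is a $\beta_0$, independent of $L$ and $\ell$, such that the following holds for $\beta\ge\beta_0$. Let $S$ be $\ell$-regular and let $w$ be an integer with $1\le w\le\min(\ell/4,w_\beta)$, where*

$$
w_\beta=\alpha\beta/\ln^4\beta\quad\text{(continuous moments)},\qquad w_\beta=e^{\alpha\beta}\quad\text{(Ising dipoles)}.
$$

*Start from the Gibbs distribution restricted to $\Omega_w(S)$. Then*

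$$
{\rm Prob}(\text{leaving }\Omega_w(S)\text{ within }t\text{ Monte Carlo steps})\le 8\,tL^3e^{-\alpha\beta w}.\tag{3}
$$

*The probability that a given moment deviates at time $t$ is at most $e^{-\alpha\beta}+8tL^3e^{-\alpha\beta w}$. Different island states have disjoint valleys.*

Taking $\ell=4\lfloor w_\beta\rfloor$, we see that each island state survives with high probability for a time $\exp(\alpha\beta^2/\ln^4\beta)$, in all systems with $2\ell\le L\le\exp(\alpha\beta^2/\ln^4\beta)$. For Ising dipoles both expressions become $\exp(e^{\alpha\beta})$.

We begin the proofs by splitting $H$ into a short-range part and a nonnegative long-range part. Write $k=(k_\perp,\theta)$ and $m=(m^\perp,m^z)$. We differentiate

$$
(r^2+z^2)^{-1/2}=\int\frac{d^2p}{2\pi|p|}\,e^{ip\cdot r-|p||z|}
$$

twice and apply Poisson summation in the plane. The coupling between two layers at distance $z>0$ becomes

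$$
\sum_{p\in k_\perp+2\pi\mathbb Z^2}G_pe^{-|p|z},\qquad G_p=2\pi|p|\begin{pmatrix}1&i\\ i&-1\end{pmatrix}\ \text{in the basis }(\hat p,\hat z),\tag{4}
$$

with $G_0=0$. For $z<0$ it is the complex conjugate. The coupling within a layer is independent of $\theta$ and does not mix $m^\perp$ with $m^z$.

For a single layer, define

$$
h(m)=\tfrac12\langle m^z,D^{zz}(k_\perp,0)m^z\rangle+\tfrac12\langle m^\perp,D^{\perp}(k_\perp,\pi)m^\perp\rangle-\kappa\|m^z\|^2,
$$

where $D^\perp$ is the $xy$ block of $D$. Let $Q=H-\sum_{\rm layers}h$. Summing (4) over $z$ with

$$
\sum_{n\ge1}e^{-|p|n+in\theta}=\frac{\sinh|p|+i\sin\theta}{2(\cosh|p|-\cos\theta)}-\frac12
$$

gives a matrix of rank one for each $p$:

$$
Q(m)=\frac1N\sum_{k,p}\frac{2\pi|p|\coth(|p|/2)}{\cosh|p|-\cos\theta}\,
\Big|\sin\tfrac\theta2\,\hat m^z(k)+\tanh\tfrac{|p|}2\cos\tfrac\theta2\;\hat p\cdot\hat m^\perp(k)\Big|^2 .\tag{5}
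$$

By our choice of $D(0)$, the term $p=0$ equals $2\pi|\hat m^z|^2$ for $\theta\ne0$ and vanishes for $\theta=0$. Equation (5) has three consequences, which are close to the bounds of Refs. [5,6].

First, $0\le Q(m)\le C\|m\|^2$, because $\cosh|p|-\cos\theta=2\sinh^2\frac{|p|}2+2\sin^2\frac\theta2$. Moreover, $Q$ vanishes when $m^z$ is constant and $m^\perp$ alternates along $z$. In particular $Q(m)=Q(u)$.

Second, breaking a chain costs energy:

$$
Q'(m):=Q(m)-a_0\|\nabla_zm^z\|^2\ge0,\qquad a_0=0.003 .\tag{6}
$$

For $k_\perp=0$ this follows from the term $p=0$. Otherwise, take $k_\perp\in[0,2\pi)^2$ and the four vectors $p\in k_\perp+\{0,-2\pi\}^2$. Their convex hull contains the origin, and so does that of the four vectors $\tanh(|p|/2)\hat p$. By convexity, one of the four squares in (5) is at least $\sin^2\frac\theta2|\hat m^z|^2$. Its prefactor is at least $2\pi|p|/\sinh|p|>0.015$, since $|p|\le2\pi\sqrt2$. This proves (6).

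Third, $Q\ge0$ means that $D(k)\ge{\rm diag}[D^\perp(k_\perp,\pi),D^{zz}(k_\perp,0)]$. The same holds with $x$ or $y$ as the distinguished axis. Applying the $x$-version and then the $y$-version gives

$$
D^\perp(k_\perp,\pi)\ge{\rm diag}[D^{xx}(0,\pi,\pi),D^{yy}(\pi,0,\pi)]=D^{zz}(\pi,\pi,0)\cdot 1,\tag{7}
$$

which is the Luttinger–Tisza value [9].

Poisson summation along $z$ shows that $h$ has short range, as is known for interacting chains [10,11]. The kernel of $D^\perp(k_\perp,\pi)$ consists of second derivatives of $K_0(\pi n|r|)$, summed over odd $n$, and is $O(e^{-\pi|r|})$. Also

$$
D^{zz}(k_\perp,0)=-4\zeta(3)+\hat J(k_\perp),
$$

with $J$ as in (2). The inequalities $1-\frac1{8x}<\sqrt{2x/\pi}\,e^xK_0(x)<1$ give

$$
77<J(r)\,|r|^{1/2}e^{2\pi|r|}<80\qquad(|r|\ge1).\tag{8}
$$

Next, we show that the corners are pinned. The $\sigma$-dependent part of $h$ for an Ising layer is $I(\sigma)=\frac12\sum_i\sum_{r\ne0}J(r)\sigma_i\sigma_{i+r}$. Let $\sigma$ be $\ell$-regular and $w\le\ell/4$. Let $\sigma'$ arise by reversing a set $F'$ whose clusters have at most $w$ sites. We claim that

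$$
I(\sigma')-I(\sigma)\ge0.02\,|F'|/w .\tag{9}
$$

Put $\rho=\lfloor\ell/2\rfloor\ge2$. By (8), the couplings of range larger than $\rho$ change the left side by at most

$$
2|F'|\sum_{s>\rho}640\sqrt s\,e^{-2\pi s}<10^{-4}|F'|/w .
$$

For the remaining couplings, set $\tilde J(a,b)=(-1)^{a+b+1}J(a,b)$ and $A_a=\sum_{|b|\le\rho}\tilde J(a,b)$. We apply the identity

$$
1-\cos X\cos Y=(1-\cos X)+(1-\cos Y)-(1-\cos X)(1-\cos Y)
$$

in Fourier space. Up to a constant, the truncated energy is

$$
\frac12\sum_{a=1}^\rho A_a\big(\|\nabla^x_a\tau\|^2+\|\nabla^y_a\tau\|^2\big)-\frac12\sum_{a,b=1}^\rho\tilde J(a,b)\|\square_{ab}\tau\|^2 ,\tag{10}
$$

where $\nabla_a$ is the difference over $a$ steps. The first sum is essentially a wall energy and the second a corner energy. The leading corner coefficient $J(1,1)/2$ is positive, because diagonal chains prefer to be antiparallel but are parallel in the CAF state. From (8),

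$$
A_1>0.12,\quad\sum_{a\ge2}a|A_a|<10^{-3},\quad J(1,1)>0.0089,\quad{\sum}'(2ab+a^2b^2)J(a,b)<10^{-3},\tag{11}
$$

where the primed sum runs over $a,b\ge1$ with $(a,b)\neq(1,1)$.

Consider the first sum in (10) for one row or column. Runs of reversed sites have length at most $w$. Each wall of $\tau$ therefore lies between two nearby unreversed sites of opposite sign, and can be matched with a wall of $\tau'$ within distance $w$. Matched walls are at least $\ell/2$ apart, so a window of $a\le\rho$ bonds contains at most one of them.

Let $e$ be the number of unmatched walls of $\tau'$. The sign of $\tau'$ changes across a window when the window contains an odd number of walls, and each wall lies in $a$ windows. Hence $\|\nabla_a\tau'\|^2$ differs from $\|\nabla_a\tau\|^2$ by at most $4ae$, and for $a=1$ it is larger by exactly $4e$. By (11), the first sum does not decrease.

For the second sum, write $q'=q+\eta$. Then $\eta=\sum_X\eta_X$, where $X$ runs over the clusters and $\eta_X=-\square_{11}(\tau1_X)$. The $\eta_X$ are integer valued and have disjoint supports of diameter at most $w$. Each is nonzero, as one sees at an extreme site of $X$. All its row sums and column sums vanish.

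For any plaquette $j$, the rest of its row and the rest of its column thus each sum to $-\eta_X(j)$, and the remaining entries sum to $\eta_X(j)$. Therefore

$$
\|\eta_X\|^2\ge\|\eta_X\|_1\ge4|\eta_X(j)| .
$$

The support of $\eta_X$ contains at most one corner of $\tau$. It follows that $\|\eta\|^2\ge4|F'|/w$ and $2|\langle q,\eta\rangle|\le\|\eta\|^2/2$. Thus $\|\square_{11}\tau\|^2=4\|q\|^2$ increases by at least $2\|\eta\|^2$.

For the other terms, $\square_{ab}\tau=2Yq$, where $Y$ sums over $a\times b$ boxes and $\|Y\|\le ab$. The corners are at least $\ell$ apart, so $|Y^TYq|\le ab$ pointwise. Since $\|\eta\|_1\le\|\eta\|^2$, the quantity $\|\square_{ab}\tau\|^2$ changes by at most $4(2ab+a^2b^2)\|\eta\|^2$. By (11), the second part of (10) increases by at least

$$
(0.0089-0.002)\|\eta\|^2\ge0.027|F'|/w .
$$

This proves (9).

We now allow the moments to tilt. Let $J_+=\hat J(0,0)$ and $J_-=\hat J(\pi,\pi)$, so that $\kappa_*=(J_+-J_-)/2$. By (7), each layer satisfies

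$$
h(m)-h(S)\ge I(m^z)-I(\sigma)+(\kappa+J_-/2)\|m^\perp\|^2 .
$$

Form a random Ising layer $\sigma'$ by reversing each $i\in F$ independently with probability $f_i$. Its mean equals $m^z$ on $F$. At any other site the mean differs from $m_i^z$ by $2f_i\le|m_i^\perp|^2/[2(1-\xi)]$, because $|m_i^\perp|^2=4f_i(1-f_i)$.

The function $I$ is linear in each variable, apart from the self-image term $j_0\|m^z\|^2/2$ with $j_0=\sum_{n\ne0}J(Ln)$. The partial derivatives of the multilinear part are bounded by $J_+-j_0$. Hence

$$
I(m^z)\ge\mathbb E\,I(\sigma')-\frac{J_+\|m^\perp\|^2}{2(1-\xi)} .
$$

For $m\in\Omega_w(S)$, Eq. (9) applies to every $\sigma'$, and we obtain in each layer

$$
h(m)-h(S)\ge\Big[\kappa+\frac{J_-}2-\frac{J_+}{2(1-\xi)}\Big]\|m^\perp\|^2+\frac{0.02}w\sum_{i\in F}f_i .\tag{12}
$$

As $\xi\to0$ the bracket tends to $\kappa-\kappa_*$. We fix $\xi$ so that it is positive. For $c/c_0\le0.64$ one may take $\xi=1/4$, a tilt of $60^\circ$.

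When $F$ is empty, (12) does not use regularity. Together with $Q\ge0$, it proves the first part of Theorem 1. For the second part, take $m^x=\epsilon(-1)^{y+z}$ and $m^z=\sqrt{1-\epsilon^2}$. The energy of this configuration differs from that of the uniform state by exactly $N\epsilon^2(\kappa-\kappa_*)$. ∎

To obtain the barriers, we write $H(m)-H(S)=E(u)+Q'(u)$, with the short-range part

$$
E(u)=\sum_{\rm layers}[h(m)-h(S)]+a_0\|\nabla_zu^z\|^2 .
$$

Let $n(F)$ be the number of chains that meet $F$. For $m\in\Omega_w(S)$,

$$
E(u)\ge\alpha_1\Big[n(F)+\frac{|F|}w+\sum_{i\notin F}|u_i|^2+\|\nabla_zu^z\|^2\Big].\tag{13}
$$

The last three terms are controlled by (12) and the definition of $E$, since $|u_i|^2=4f_i$. For the first term, consider a chain that meets $F$. If it lies entirely in $F$, it contributes $L/w\ge1$ to $|F|/w$. Otherwise it contains a bond with $f_i>\xi\ge f_j$. On such a bond,

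$$
|m_i^\perp|^2+|m_j^\perp|^2+|u_i^z-u_j^z|^2=4f_i(1-f_i)+4f_j(1-f_j)+4(f_i-f_j)^2 .
$$

This has a positive minimum on $[\xi,1]\times[0,\xi]$, which proves (13). For Ising dipoles the same argument applies with $m^\perp=0$.

A change of one moment $m_i$ can lead out of $\Omega_w(S)$ only if one of the eight planar neighbors of $i$ already belongs to a cluster of at least $w/8$ sites. At that point $H-H(S)\ge\alpha_1w/8$, and inside the valley $H\ge H(S)$. The choice $w=\lfloor\ell/4\rfloor$ gives the lower bound in Theorem 2.

For the upper bound, reverse the $\ell$ chains along one edge of an island, say an edge parallel to $x$. Before and after this change, $\|\nabla_a\tau\|^2$ is $4a$ times the corresponding number of wall bonds, and $\|\square_{ab}\tau\|^2$ is $4ab$ times the number of corners, for $a,b\le\rho$. Two wall bonds disappear and the number of corners is unchanged. By (10) and (11), $h$ decreases by $4\sum_aaA_a>0.4$, up to a tail smaller than $10^{-3}$.

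Perform the reversal one layer after another, in steps as small as desired. At any stage $u=u_1+u_2$, where $u_1$ describes the completed layers and $u_2$ at most $\ell$ moments of the current layer. Then $\sum[h(m)-h(S)]\le C\ell$ and $Q(u)\le2Q(u_1)+C\ell$.

For fields along $\hat z$, the coefficient of $|\hat m^z|^2$ in (5) is at most $C\sin^2\frac\theta2/|k|^2$ for $k\in[-\pi,\pi]^3\setminus\{0\}$. The signs alternate along the edge, so

$$
Q(u_1)\le\frac CN\sum_{k\ne0}\frac{|\phi(k_x)|^2}{|k|^2},\qquad\phi(k_x)=\sum_{x=1}^\ell(-1)^xe^{-ik_xx}.
$$

For $|k_x|\le\pi/2$ we have $|\phi|^2\le2$, and these terms give at most $C$. The other terms give at most $C\ell$ by Parseval's identity. This completes the proof of Theorem 2. ∎

An energy barrier alone does not prove a long lifetime, because the thermal energy is of order $N/\beta$ and far exceeds $\ell$ in a large sample. Moreover, the dipolar interaction is not absolutely summable, so distant fluctuations cannot be bounded term by term. We control them by Gaussian domination [5,6,12]. The essential observation is that this method still works inside a valley, even though the domain pattern has no symmetry in the plane.

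Let $\mu$ be the Gibbs distribution restricted to $\Omega=\Omega_w(S)$, and let $Q'(\cdot,\cdot)$ denote the bilinear form of $Q'$. We claim that, for every real vector field $\psi$,

$$
\big\langle e^{-2\beta Q'(u,\psi)-\beta Q'(\psi)}\big\rangle_\mu\le1 .\tag{14}
$$

Let $P={\rm diag}(-1,-1,1)$. The reflection $(\vartheta m)(x,y,z)=Pm(x,y,1-z)$ preserves $H$ and $Q$. By (4), two layers of the torus at distance $z\in[1,L-1]$ are coupled by

$$
\sum_p\frac{G_pe^{-|p|z}+\bar G_pe^{-|p|(L-z)}}{1-e^{-|p|L}},
$$

where the term $p=0$ is $-(4\pi/L)\hat z\hat z$. The matrices $-G_pP$ and $-\bar G_pP$ are positive semidefinite. For layers $z_1$ and $1-z_2$, the exponentials factorize symmetrically in $z_1$ and $z_2$. Denoting the half $1\le z\le L/2$ by a subscript $+$, we thus have

$$
Q(m)=Q_+(m_+)+Q_+((\vartheta m)_+)-\langle m_+,W(\vartheta m)_+\rangle,\qquad W\ge0 .
$$

Now put

$$
Z(\chi)=\int_\Omega dm\;e^{-\beta\sum h-\beta Q(m+\chi)} .
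$$

The set $\Omega$ imposes the same $P$-invariant condition on each layer separately, and $h$ is $P$-invariant. Since $e^{\beta\langle y,Wy'\rangle}$ is a positive definite kernel, the Schwarz inequality gives $Z(\chi)^2\le Z(\chi^+)Z(\chi^-)$. Here $\chi^\pm$ are the reflection-symmetric fields that agree with $\chi$ on either half. The same holds for a reflection between any two adjacent layers.

Maximize $Z$ over the finitely many fields whose layers are layers of $\chi$ or of $P\chi$. Choose a maximizer with the fewest mismatches $\chi_{z+1}\neq P\chi_z$. If it had a mismatch, reflection there would give two maximizers, one of them with fewer mismatches. So it has none, and it lies in the kernel of $Q$. Hence $Z(\chi)\le Z(0)$, that is,

$$
\langle e^{-2\beta Q(u,\chi)}\rangle_\mu\le e^{\beta Q(\chi)} .
$$

Since $0\le Q'\le Q$, there is a $\chi$ with $Q(\cdot,\chi)=Q'(\cdot,\psi)$. It satisfies $Q(\chi)=Q'(\chi,\psi)\le\sqrt{Q(\chi)Q'(\psi)}$, so $Q(\chi)\le Q'(\psi)$. This proves (14).

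We use (14) to show that large clusters are rare. Under the conditions of Theorem 3, for every site $j$ and every $n\ge1$,

$$
\mu(j\text{ belongs to a cluster of at least }n\text{ sites})\le e^{-\alpha\beta n}.\tag{15}
$$

The function $E(u)$ is the sum of a linear term with bounded coefficients and a quadratic form $\langle u,Uu\rangle$ with $|U_{ij}|\le Ce^{-2d(i,j)}$. By the Schur test, the part of $U$ that connects sites at distance at least $s$ has norm at most $Ce^{-s}$. Note also that replacing moments by non-deviating ones never leads out of $\Omega$.

We treat continuous moments first, and look for a region whose removal lowers $E$ substantially. Let $\nu\in(0,1]$ be a small constant and $R=\lceil(2/\nu)\ln\beta\rceil$. Call two deviating sites *linked* if their distance is at most $2R$. Suppose the event in (15) occurs, and let $\gamma$ be the linked component of $j$ in three dimensions. It meets at least $n$ chains. With $\Gamma_r=\{i:d(i,\gamma)\le r\}$, define

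$$
e_r=n+\frac{|\gamma|}w+\sum_{i\in\Gamma_r\setminus\gamma}|u_i|^2\qquad(r\ge R).
$$

Choose $r\ge R$ to maximize $e^{-\nu r}e_r$. We have $|\gamma|/w\le e_r\le Cr^3|\gamma|$ and $w\le\beta$, so $e^{\nu(r-R)}\le C\beta r^3$. For $r>2R$ the left side is at least $\beta e^{\nu r/4}$, which is impossible at large $\beta$. Hence $r\le2R$.

Write $\Gamma=\Gamma_r$, $v=u1_\Gamma$ and $u_0=u-v$. The deviating set of $S+v$ is exactly $\gamma$, so (13) gives $E(v)\ge\alpha_1e_r$. By the choice of $r$, the part of $u_0$ at distance $r+s$ from $\gamma$ has squared norm at most $(e^{\nu s}-1)e_r$. This part is at distance at least $s$ from $\Gamma$ and at least $R+s$ from $\gamma$. Using $\|u1_{\Gamma\setminus\gamma}\|^2\le e_r$ and $\|u1_\gamma\|^2\le4we_r$, we find

$$
2|\langle v,Uu_0\rangle|\le Ce_r\sum_{s\ge1}e^{-s}\big(1+2\sqrt w\,e^{-R}\big)\sqrt{e^{\nu s}-1}\le C\sqrt\nu\,e_r ,
$$

with $C$ independent of $\nu$. Fix $\nu$ so that $C\sqrt\nu\le\alpha_1/2$. Then

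$$
E(u)-E(u_0)\ge\mathcal E:=\tfrac12\alpha_1\big(n+|\gamma|/w\big).\tag{16}
$$

Now fix $\gamma$ and $r$. We bound the probability of (16) by moving all moments in $\Gamma$ close to $S$. Let $u'=u_0+\epsilon$, where $\epsilon$ is supported in $\Gamma$, $|S_i+\epsilon_i|=1$ and $|\epsilon_i|\le1/\beta$. For large $\beta$ we have $m'=S+u'\in\Omega$, and $E(u')\le E(u_0)+C|\Gamma|/\beta$. Since $u=u'+v-\epsilon$,

$$
H(m)-H(m')\ge\mathcal E-C|\Gamma|/\beta+2Q'(u',v-\epsilon)+Q'(v-\epsilon).
$$

At fixed $u'$, the bilinear term is at least its value at one of the $8^{|\Gamma|}$ vertices $\omega$ of the cube $[-1/\beta,1/\beta]^{3|\Gamma|}$. Replacing $\epsilon$ by $\omega$ in the last term costs at most $C|\Gamma|/\beta$, because $Q'$ is bounded. Therefore

$$
e^{-\beta H(m)}\le C^{|\Gamma|}e^{-\beta\mathcal E}\,e^{-\beta H(m')}\sum_\omega e^{-2\beta Q'(u',v-\omega)-\beta Q'(v-\omega)} .
$$

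Average this over $\epsilon$, which at each site ranges over a cap of normalized area $1/(4\beta^2)$. At fixed $v$, integrate over $u_0$, enlarge the range of $m'$ to all of $\Omega$, and apply (14) with $\psi=v-\omega$. Finally integrate over $v$. The probability of (16) is then at most $(C\beta^2)^{|\Gamma|}e^{-\beta\mathcal E}$.

Put $\Delta=(4R+1)^3\le C\ln^3\beta$. At most $\Delta^{2s}$ linked sets of $s$ sites contain $j$, and for each of them $|\Gamma|\le\Delta s$. The left side of (15) is therefore at most

$$
e^{-\alpha_1\beta n/2}\sum_{s\ge1}(R+1)\Delta^{2s}(C\beta^2)^{\Delta s}e^{-\alpha_1\beta s/2w}
\le e^{-\alpha_1\beta n/2}\sum_{s\ge1}e^{s(C\ln^4\beta-\alpha_1\beta/2w)} .
$$

The last sum is below 1 when $w\le\alpha\beta/\ln^4\beta$ with $\alpha$ small enough. This proves (15) for continuous moments.

For Ising dipoles there is no entropy of small tilts, and much larger $w$ is possible. Link deviating sites at distance at most $R=\lceil\ln w\rceil+R_0$. Define $\gamma$ as before and put $v=u1_\gamma$ and $u_0=u-v$. Then $2|\langle v,Uu_0\rangle|\le Ce^{-R}|\gamma|\le\alpha_1|\gamma|/2w$ for a suitable constant $R_0$.

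Cut $\gamma$ into maximal vertical segments. A segment of length $\lambda$ either has two ends, which contribute to $\|\nabla_zv^z\|^2$, or fills its chain, so that $\lambda\ge w$. Thus (13) gives

$$
E(u)-E(u_0)\ge\alpha_2\Big[n+\sum_{\rm segments}(1+\lambda/w)\Big].
$$

The set $\gamma$ determines $v$, so we can apply (14) directly with $\psi=v$. The probability of a given $\gamma$ is at most $e^{-\alpha_2\beta n}\prod y(\lambda)$, where $y(\lambda)=e^{-\alpha_2\beta(1+\lambda/w)}$.

We sum these weights by the usual tree estimate [13]. A segment of length $\lambda$ is linked to at most $(2R+1)^2(\lambda+\lambda'+2R)$ segments of length $\lambda'$. If $w\le e^{\alpha\beta}$ with $\alpha$ small and $\beta$ large, then

$$
\sum_{\lambda'}(2R+1)^2(\lambda+\lambda'+2R)\,y(\lambda')e^{1+\lambda'/w}\le CR^3w^2e^{-\alpha_2\beta}(1+\lambda/w)\le1+\lambda/w .
$$

By induction on the depth, the trees of linked segments with a given root of length $\lambda$ have total weight at most $y(\lambda)e^{1+\lambda/w}$. The roots that contain $j$ contribute at most

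$$
\sum_\lambda\lambda\,y(\lambda)e^{1+\lambda/w}\le Cw^2e^{-\alpha_2\beta}\le1 .
$$

This proves (15) for Ising dipoles.

Theorem 3 now follows from a standard bottleneck argument. Consider the auxiliary dynamics that rejects every move out of $\Omega$. It leaves $\mu$ invariant, and it agrees with the true dynamics until the first exit. An update can cause an exit only if one of eight given sites lies in a cluster of at least $w/8$ sites. By (15), this has probability at most $8e^{-\alpha\beta w/8}$ at each update. Summing over $tN$ updates and renaming $\alpha$ gives (3). The statement about a given moment follows from (15) with $n=1$.

Finally, two different island states are opposite on some square of side $\ell$. In any layer, every site of this square deviates from at least one of them, because $\xi<1/2$. If the sites that deviate from the first state do not connect the left and right sides of the square, the other sites connect the top and the bottom. In either case there is a cluster of at least $\ell>w$ sites, so no configuration belongs to both valleys. ∎

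In summary, a perfectly ordered array of magnetic particles has exponentially many frozen domain states. Their barriers are proportional to the domain size, and their lifetimes can grow faster than any Arrhenius law. This turns the freezing observed in Ref. [1] into a theorem and refines its explanation: at fixed domain size the barrier stays bounded as $L\to\infty$, while it is of order $L$ for islands comparable to the sample. It also shows that the absence of size-dependent barriers inferred in Ref. [3] does not extend to low temperatures in the CAF phase. There is no conflict with the data of Ref. [3], which were taken at half the ordering temperature, since reversing a corner chain costs only about $4J(1,1)\,g\approx0.036\,g$ per particle.

The results have limits. We have not optimized $\beta_0$ and do not claim that Theorem 3 reaches the simulated temperatures. The initial state is thermalized within a valley, so we do not determine which patterns a quench selects. At fixed temperature our lifetime bound stops growing once $\ell$ exceeds $4w_\beta$. A logarithmic coarsening law, and the extension to random positions and easy axes, are not proved here.

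---

[1] S. Russ and A. Bunde, Phys. Rev. B **74**, 064426 (2006); cond-mat/0604620.

[2] S. Russ and A. Bunde, Phys. Rev. B **75**, 174445 (2007).

[3] S. Kumari, S. Puri, and V. Banerjee, *Dipolar Ising model: phases, growth laws and universality*, arXiv:2107.12803 (2021).

[4] J. D. Shore, M. Holzer, and J. P. Sethna, Phys. Rev. B **46**, 11376 (1992).

[5] J. Fröhlich and T. Spencer, J. Stat. Phys. **24**, 617 (1981).

[6] A. Giuliani, *Long range order for lattice dipoles*, arXiv:0803.3576 (2008).

[7] L. Bartholdi, I. Hartarsky, and I. Mitrofanov, *Super-Arrhenius relaxation of the triangular plaquette model in any dimension*, arXiv:2606.16259 (2026).

[8] M. H. Cohen and F. Keffer, Phys. Rev. **99**, 1128 (1955).

[9] J. M. Luttinger and L. Tisza, Phys. Rev. **70**, 954 (1946).

[10] J. F. Fernández and J. J. Alonso, *Ordering of dipolar Ising crystals*, cond-mat/0005110 (2000).

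[11] P. A. McClarty et al., *Of chain-based order and quantum spin liquids in dipolar spin ice*, arXiv:1410.0451 (2014).

[12] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[13] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
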